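# Hyperovals on curves of small degree and Niho bent functions with small exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the hyperovals of PG(2,q) that have at least 7q/8 points on an irreducible algebraic curve of small degree. Every such hyperoval is a translation, Segre, Payne, Adelaide or Subiaco hyperoval. For rational curves, "small" means at most q^{1/4}/2. As a consequence, the known list of Niho bent functions with exponents of small height is complete, whatever the coefficients and the number of terms.

## 1. Introduction

Let $q=2^m$ and $k=\overline{\mathbb F}_q$. An *arc* in PG(2,q) is a set of points no three of which are collinear. An *oval* is an arc of size $q+1$, and a *hyperoval* is an arc of size $q+2$. In odd characteristic every oval is a conic, by Segre's theorem. In characteristic two the classification has been open since the 1950s. The known infinite families are the translation hyperovals (which include those containing a conic), and the Segre, Glynn, Payne, Cherowitzo, Subiaco and Adelaide hyperovals. Refining work of Carlet and Mesnager, Abdukhalikov [1] showed that Niho bent functions correspond to ovals with a given nucleus.

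**Previous results.** Hyperovals are classified for $q\le 64$; see [14]. Hernando and McGuire [8] proved the Segre–Bartocci conjecture: only the monomials $x^6$ and $x^{2^a}$ define hyperovals for infinitely many $q$. Zieve [15] gave another proof. The strongest result of this kind that I know is due to Caullery and Schmidt [4]: an o-polynomial of degree less than $\frac12q^{1/4}$ is equivalent to $x^6$ or $x^{2^a}$.

These theorems concern graphs of polynomials. They do not reach the Payne, Adelaide and Subiaco ovals, although those lie on curves of degree 6, 6 and 10.

**New results.** We treat all irreducible plane curves, of any genus and with any singularities. Put $U=\{u\in k:u^{q+1}=1\}$. In cases 4 and 5 below we use the model of PG(2,q) whose points are $(a:b:b^q)$ with $a\in\mathbb F_q$ and $b\in\mathbb F_{q^2}$.

**Theorem 1.** *Let $C$ be an irreducible plane curve over $k$, of degree $d$ and geometric genus $g$, with*
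$$q\ge 16\,d^2(d+2g)^2 .$$
*Suppose that $C$ contains an arc $\mathcal K$ of PG(2,q) with $|\mathcal K|\ge 7q/8$. Then, up to a projectivity of PG(2,q), $C$ is one of the following parametrized curves:*

1. *$(t:t^{2^a}:1)$ with $\gcd(a,m)=1$ (translation);*
2. *$(t:t^6:1)$ with $m$ odd (Segre);*
3. *$(t+t^3+t^5:t^6:1)$ with $m$ odd (Payne);*
4. *$(1+u^2+u^{-2}:u^3:u^{-3})$ with $m$ even (Adelaide);*
5. *$(1+cu^5+c^{-1}u^{-5}:u:u^{-1})$ with $c\in U$ (Subiaco).*

*Moreover, $\mathcal K$ lies in the hyperoval formed by $(1:0:0)$ and the points with $t\in\mathbb F_q\cup\{\infty\}$, respectively $u\in U$.*

It is known that all five cases give hyperovals, with the names shown. See [9, Ch. 8] for cases 1–3 and [1, 5, 7] for cases 4 and 5.

The bound on $q$ holds for every curve with $16d^6\le q$. For $g=0$ it reads $d\le\frac12q^{1/4}$, which is the range of [4]. Over $k$, cases 3 and 4 are the same curve, and $c$ can be scaled to 1. This gives the analogue of the Segre–Bartocci conjecture for arbitrary curves.

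**Corollary 2.** *An irreducible plane curve over $\overline{\mathbb F}_2$ that contains an oval of PG$(2,2^m)$ for infinitely many $m$ is projectively equivalent to $y=x^{2^a}$, to $y=x^6$, to the sextic in case 3, or to the curve in case 5 with $c=1$.*

For $\psi:U\to\mathbb F_q$, define $f_\psi:\mathbb F_{q^2}\to\mathbb F_2$ by $f_\psi(\lambda u)=\mathrm{tr}_{\mathbb F_q/\mathbb F_2}(\lambda\psi(u))$, where $\lambda\in\mathbb F_q$ and $u\in U$. The Niho bent functions are the bent functions of this form. A term $\mathrm{Tr}(cx^{(q-1)s+1})$ contributes $cu^{1-2s}+c^qu^{2s-1}$ to $\psi$. Fractional exponents are read modulo $q+1$.

**Theorem 3.** *Let $1\le j\le D\le\frac14q^{1/4}$ be integers with $\gcd(j,q+1)=1$, and let*
$$\psi(u)=\sum_{|i|\le D}c_iu^{i/j},\qquad c_i\in\mathbb F_{q^2},\quad c_{-i}=c_i^q .$$
*If $f_\psi$ is bent, then it is extended-affine equivalent to the function given by one of:*

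* *(i) $\sum_{|i|<2^{a-1}}u^{i/2^{a-1}}$ with $\gcd(a,m)=1$;*
* *(ii) $1+u^{2/3}+u^{-2/3}$ with $m$ even;*
* *(iii) $1+cu^5+c^{-1}u^{-5}$ with $c\in U$.*

Here (i) gives the quadratic function and the Leander–Kholosha functions [11], while (ii) and (iii) give the binomials of [5, 7]. This is exactly the list of known examples in [1, §2.4].

**Scope.** Theorem 1 does not classify all hyperovals, and some degree bound is necessary: one of Glynn's families lies on $y=x^{3\sqrt{2q}+4}$. The proof uses the classification of finite 2-transitive groups.

**Method.** We first show that the tangents of $C$ are concurrent, and that no element of the Frobenius coset in the monodromy group of a line section fixes three points. We then realize the intersection multiplicities of each line as the orbit lengths of a subgroup. Comparing these subgroups forces a translation curve or $d\in\{6,10\}$. The initial point count follows Guralnick, Tucker and Zieve [6]. The use of inertia subgroups in sectional monodromy goes back to Rathmann [13] and Kadets [10].

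## 2. From an arc to a condition on monodromy

Assume the hypotheses of Theorem 1. The curve $C$ shares more than $d^2$ points with its Frobenius conjugate, so it is defined over $\mathbb F_q$. It is not a line, and conics fall under case 1. So let $d\ge3$.

Let $\nu:X\to C$ be the normalization. The points of $X$ above a point of $C$ are its *branches*. We identify a smooth point of $C$ with its branch. A *rational* point or line is one defined over $\mathbb F_q$. Put
$$w=d+2g,\qquad \varepsilon=\frac q8+\frac q{4d},$$
and note that $w\sqrt q\le q/(4d)$.

### 2.1. Projections

Projection from a point of the plane is inseparable on $X$ exactly when all tangents at smooth points pass through that point. This happens for at most one point.

For a smooth point $P$ of $C$, let $f_P:X\to\mathbb P^1$ be the projection from $P$. It has degree $d-1$ and sends $P$ to its tangent. When $f_P$ is separable, let $D_P\subset X\times X$ be the reduced curve obtained by removing the diagonal component from $X\times_{\mathbb P^1}X$.

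A union $Z$ of components of $D_P$ has bidegree $(n,n)$ for some $n\le d-2$. The Hodge index theorem gives $Z^2\le2n^2$, so adjunction gives
$$-\chi(\mathcal O_Z)\le n(n+2g-2)\le n(w-4).\tag{1}$$
In particular every component has arithmetic genus at most $(d-2)w$. By the Weil bound [6, §2], a geometrically irreducible projective curve over $\mathbb F_q$ of at most this arithmetic genus has at least
$$q-2(d-2)w\sqrt q\ \ge\ 4\varepsilon\tag{2}$$
rational points.

Call a rational point $P$ as above *exceptional* if no geometric component of $D_P$ is defined over $\mathbb F_q$. In that case $f_P$ is bijective on rational points, by a theorem of Lenstra [6, Theorem 1].

Call $(P_1,P_2)\in D_P$ *degenerate* if $P,\nu(P_1),\nu(P_2)$ are not distinct. There are at most $3d^2$ degenerate points:

* at most $2g+2d-4$ have $P_1=P_2$, since $f_P$ ramifies at such a point;
* at most $2(d-2)$ have a coordinate equal to $P$;
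* at most $(d-1)(d-2)$ are pairs of distinct branches at a singular point.

### 2.2. The nucleus

Let $H$ be a set of $q+2$ points of PG(2,q). A point $P\in H$ is an *internal nucleus* if each rational line through $P$ contains exactly one other point of $H$. We include a short proof of the following known fact.

**Lemma 4** (Bichara–Korchmáros [2]). *If $H$ has more than $q/2$ internal nuclei, then it is a hyperoval.*

*Proof.* Represent the points by vectors over $\mathbb F_q$. For $L=(a,b,c)$ put
$$R=\prod_{P\in H}(L\cdot P),\qquad R_0=a^qbc+ab^qc+abc^q,$$
so that $\nabla R_0=L\times(a^q,b^q,c^q)$.

Let $P$ be an internal nucleus. On the line $L\cdot P=0$, each of the two gradients is $P$ times a binary form of degree $q+1$ whose zeros are the rational points. So $\nabla R=\lambda_P\nabla R_0$ on this line, with $\lambda_P\neq0$. If $P'$ is another internal nucleus, the linear terms of both gradients at $P\times P'$ are nonzero multiples of $(L\cdot P')P+(L\cdot P)P'$. Hence $\lambda_P=\lambda$ does not depend on $P$.

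Write $R+\lambda R_0=A_0^2+bcA_1^2+caA_2^2+abA_3^2$, where $A_1,A_2,A_3$ are forms of degree $q/2$. Its gradient is $L\times(A_1^2,A_2^2,A_3^2)$. If this vanishes on a line, then so do $A_1,A_2,A_3$, because a coordinate on a line is not a square. This happens on more than $q/2$ lines, so $\nabla R=\lambda\nabla R_0$ identically.

At a line containing three points of $H$, $\nabla R$ would vanish to order at least two. But $\nabla R_0$ vanishes there to order exactly one. ∎

**Proposition 5.** *The map $\nu$ is injective on $X(\mathbb F_q)$, and $\nu(X(\mathbb F_q))$ is an oval. Let $N$ be its nucleus. Projection from $N$ is inseparable, and no branch at $N$ is rational. Every smooth rational point of $C$ is exceptional, and $\mathcal K\subseteq\nu(X(\mathbb F_q))\cup\{N\}$.*

*Proof.* Let $\mathcal K_0$ consist of the points of $\mathcal K$ that are smooth on $C$ and have separable projection. Then $|\mathcal K_0|\ge 7q/8-d^2$. Put $E=X(\mathbb F_q)\setminus\mathcal K_0$. Since $2g\sqrt q\le q/(4d)-4d^3$, the Weil bound gives $|E|\le\varepsilon-2d^2$.

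Fix $P\in\mathcal K_0$ and consider the nondegenerate rational points of $D_P$. As $\mathcal K$ is an arc, none has both coordinates in $\mathcal K_0$, and at most $2|E|$ have exactly one coordinate in $\mathcal K_0$. Let $b(P)$ count those in $E\times E$. Each such pair determines a line, so $\sum_Pb(P)\le2|E|^2$.

If $P$ is not exceptional, (2) gives $b(P)\ge4\varepsilon-2|E|-3d^2\ge2\varepsilon$. So at most $|E|$ points of $\mathcal K_0$ are not exceptional. At least $7q/8-\varepsilon\ge2q/3$ points are therefore exceptional.

By Lenstra's theorem, $\nu$ maps $X(\mathbb F_q)$ bijectively onto a set $O$ of $q+1$ points. For exceptional $P$, the tangent at $P$ contains no other point of $O$, and every other rational line through $P$ contains exactly one.

We now use Segre's argument for the lemma of tangents. Take three exceptional points as the coordinate triangle, with tangents $x_1=\lambda_0x_2$, $x_2=\lambda_1x_0$ and $x_0=\lambda_2x_1$. On the other $q-2$ points of $O$, the ratio $x_1/x_2$ takes each value in $\mathbb F_q^*\setminus\{\lambda_0\}$ once. The other two ratios behave in the same way. Multiplying all these values gives $\lambda_0\lambda_1\lambda_2=1$, so the three tangents are concurrent.

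Hence the tangents at all exceptional points pass through one rational point $N\notin O$. The exceptional points are internal nuclei of $H=O\cup\{N\}$, so $H$ is a hyperoval by Lemma 4. Projection from $N$ ramifies at more than $2g-2+2d$ points, so it is inseparable. As $N\notin O$, no branch at $N$ is rational.

For any smooth rational point $P$, all rational points of $D_P$ are now degenerate. So $P$ is exceptional by (2). Finally, a rational point outside $H$ lies on $(q+2)/2$ secants that cover $H$. Two points of $\mathcal K_0\subseteq H$ lie on one of these secants, so that point is not in $\mathcal K$. ∎

In particular $N$ is not a smooth point of $C$. Thus $f_P$ is separable for every smooth point $P$.

### 2.3. Monodromy

Let $\Pi$ be the dual plane. The incidence surface
$$\mathcal I=\{(P,\ell)\in X\times\Pi:\nu(P)\in\ell\}$$
is a $\mathbb P^1$-bundle over $X$. It is finite of degree $d$ over $\Pi$, and étale over those $\ell$ for which the divisor $\nu^*\ell$ is reduced.

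Let $G\trianglelefteq A$ be the geometric and arithmetic monodromy groups of this cover, acting on a set $\Omega$ of size $d$. Let $G\varphi$ be the Frobenius coset, which generates $A/G$. Two distinct points determine a line and $X\times X$ is irreducible, so $G$ is 2-transitive.

**Proposition 6.** *No $G$-orbit on ordered triples of distinct points of $\Omega$ is stable under $\varphi$. Equivalently, no element of $G\varphi$ fixes three points.*

*Proof.* A stable orbit, of size $d(d-1)n$ say, gives a geometrically irreducible surface $V\subset X^3$ of collinear triples, defined over $\mathbb F_q$. Its three projections to $X^2$ have degree $n\le d-2$.

The divisor of the collinearity determinant on $X^3$ contains $V$ and the three diagonals. For a smooth point $P$, it restricts on $\{P\}\times X\times X$ to $(P\times X)+(X\times P)+\Delta+D_P$, where $\Delta$ is the diagonal. So the fibre of $V$ over $P$ is a reduced union of components of $D_P$. The same holds in the other two coordinates.

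Let $\widetilde V$ be the normalization of $V$, and let $S$ be its minimal resolution over $k$. We first bound the Picard number $\rho(S)$.

Let $F_1,F_2,F_3$ be general fibres of the three maps $S\to X$. Then $F_i^2=0$, and $F_iF_j=n$ for $i\ne j$. Each $F_i$ is reduced, has at most $n$ components, and maps finitely and birationally onto a curve $Z$ as in (1). Hence
$$K_SF_i=-2\chi(\mathcal O_{F_i})\le-2\chi(\mathcal O_Z)\le2n(w-3),\qquad h^0(\omega_{F_i})\le n(w-2).$$
The divisor $K_S-(2w-5)F_1$ meets the nef divisor $F_2$ negatively. So a canonical section vanishing on $2w-5$ general fibres of the first map is zero. Thus $p_g(S)\le n(w-2)(2w-5)$.

Put $F=F_1+F_2+F_3$. An irreducible curve $\Gamma$ with $F\Gamma=0$ is contracted in $\widetilde V$, so $K_S\Gamma\ge0$ by minimality. By the cone theorem, each $K_S$-negative extremal ray is spanned by a curve with $K_S\Gamma\ge-3$. Therefore $K_S+3F$ is nef, and $(K_S+3F)^2\ge0$ gives
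$$-K_S^2\le36n(w-3)+54n .$$
Noether's formula and $b_1(S)\le2h^1(\mathcal O_S)$ now give
$$\rho(S)\le b_2(S)\le10+12p_g-K_S^2\le10+n(24w^2-72w+66)\le24nw^2 .$$
Since $8(d-2)\le d^2$, we obtain $\rho(S)\le3q/16$.

Let $\widetilde V\to X'\to X$ be the Stein factorization of the first projection. A component of $F_2$ dominates $X'$. So $X'$ has degree at most $n$ over $X$ and genus at most $(d-2)w$. By (2), $|X'(\mathbb F_q)|>q/2$.

At most $\rho(S)$ points of $X'$ have a geometrically reducible fibre. Indeed, choosing one component from each reducible fibre of $S\to X'$ gives mutually orthogonal classes with negative squares. Also, at most $nd^2<q/16$ points of $X'$ lie over singular points of $C$.

So some rational point of $X'$ lies over a smooth point $P$ and has a geometrically irreducible fibre. The image of that fibre is a component of $D_P$ defined over $\mathbb F_q$. This contradicts Proposition 5. ∎

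## 3. The possible groups

Write $\mathrm{P\Sigma L}_2(r)$ for $\mathrm{PSL}_2(r)$ extended by the field automorphisms.

**Lemma 7.** *We have $G\ne A$, and one of the following holds.*

* *Affine case: $d=2^a$ and $A\le \mathrm{A\Gamma L}_1(d)$, and $G$ contains the translations.*
* *Projective case: $d=r+1$ for an odd prime power $r\ge5$, and $\mathrm{PSL}_2(r)\le G\le\mathrm{P\Sigma L}_2(r)$.*

*Proof.* By Proposition 6, $1\notin G\varphi$, so $G\ne A$. Also $G$ is not 3-transitive. The group $G$ contains the unique minimal normal subgroup of $A$. We go through the list of 2-transitive groups in [3, §§7.3–7.4] and [12, Appendix 1].

Suppose first that $A$ is almost simple. The following socles are excluded.

* The alternating groups, the Mathieu groups and $\mathrm{PSL}_2(2^f)$ on the projective line are 3-transitive.
* For $\mathrm{PSL}_n(r)$ with $n\ge3$, the collinear triples form a stable orbit.
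* For $\mathrm{PSU}_3(r)$, the triples in a block of the Hermitian unital form a stable orbit, since a block stabilizer induces $\mathrm{PGL}_2(r)$ on the block.
* For the Suzuki and simple Ree groups, every coset of the socle contains a field automorphism. This fixes at least 5, respectively 28, points.
* For $\mathrm{Sp}_{2n}(2)$, $\mathrm{PSL}_2(11)$ on 11 points, $A_7$ on 15 points, $\mathrm{PSL}_2(8)$ on 28 points, HS and $\mathrm{Co}_3$, only one 2-transitive group has the given socle. So $G=A$.

This leaves $\mathrm{PSL}_2(r)$ with $r$ odd, on the projective line. It has two orbits on ordered triples, and $G$ preserves each of them. So $G\le\mathrm{P\Sigma L}_2(r)$.

Now suppose that $A$ is affine. By 2-transitivity some element of $G\varphi$ fixes two points, hence exactly two. Its fixed set is an affine subspace, so $d$ is a power of 2. We may take $\varphi$ in the stabilizer $A_0$ of $0$.

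Suppose that $A_0$ is not contained in a group $\mathrm{\Gamma L}_1(d)$. By Hering's theorem, $A_0\le\mathrm{\Gamma L}_n(r)$ with $r^n=d$, and $A_0$ has a perfect normal subgroup $M$ equal to $\mathrm{SL}_n(r)$, $\mathrm{Sp}_n(r)'$, $G_2(r)'$ (with $n=6$) or $A_7$ (with $r=2$, $n=4$). As $A/G$ is cyclic, $M\le G$.

If $r=2$, then $G\neq A$ forces $G_0=M$ to have index two in $A_0=\mathrm{Sp}_4(2)$ or $G_2(2)$. Both extensions split. So $G\varphi$ contains a linear involution, which fixes at least four vectors. This is impossible.

Let $r>2$. For $\mathrm{SL}_n(r)$ with $n\ge3$, the independent pairs of vectors form one $M$-orbit. For $\mathrm{Sp}_n(r)$ with $n\ge4$, so do the independent perpendicular pairs. For $G_2(r)$, so do the ordered bases of the lines of its generalized hexagon. Each of these orbits is $A_0$-stable, and adjoining $0$ contradicts Proposition 6.

Finally let $M=\mathrm{SL}_2(r)$, and let $\varphi$ be $\sigma$-semilinear. If $\sigma$ fixes some $\lambda\notin\mathbb F_2$, then an element of $M\varphi$ fixes $0$, $v$ and $\lambda v$ for some $v\ne0$. Otherwise $\delta\mapsto\delta^\sigma/\delta$ is a bijection of $\mathbb F_r^*$. The $M$-orbits on bases are indexed by the determinant $\delta$, on which $\varphi$ acts by $\delta\mapsto c\delta^\sigma$ for some $c$. So one of them is stable. Both cases contradict Proposition 6. ∎

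## 4. Subgroups attached to lines

Work over $k$. Let $Y$ be the normalization of $\Pi$ in the Galois closure of $\mathcal I\to\Pi$. Then $G$ acts on $Y$, and we identify $\Omega$ with the set of $\Pi$-morphisms $Y\to\mathcal I$. For $\omega\in\Omega$ and $y\in Y$, write $\omega(y)\in X$ for the first coordinate of the image. If $y$ lies over $\ell$, then $\sum_\omega\omega(y)=\nu^*\ell$.

Since $\mathcal I$ is normal, $\omega$ is the quotient map by $G_\omega$. So $(\gamma\omega)(y)=\omega(y)$ if and only if $\gamma\in G_yG_\omega$. This proves the following lemma.

**Lemma 8.** *If $y\in Y$ lies over $\ell$, then the orbits of $G_y$ on $\Omega$ are the fibres of $\omega\mapsto\omega(y)$. Their lengths are the multiplicities in $\nu^*\ell$.*

For a point $R$ of the plane, let $R^*\subset\Pi$ be the pencil of lines through $R$. Choose an irreducible curve $B_R\subset Y$ over $R^*$, and let $I_R$ be its pointwise stabilizer. Then $I_R\le G_y$ for all $y\in B_R$, with equality for general $y$. Being the inertia group of a discrete valuation of residue characteristic 2, $I_R$ has a normal Sylow 2-subgroup.

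Put $I=I_N$, and let $W$ be its Sylow 2-subgroup. Let projection from $N$ have separable degree $s$ and inseparable degree $2^e$, where $e\ge1$. Let $N_1,\dots,N_b$ be the branches at $N$, with multiplicities $m_1,\dots,m_b$. Here $b=0$ if $N\notin C$. A general line $\ell$ through $N$ has
$$\nu^*\ell=2^e(P_1+\dots+P_s)+m_1N_1+\dots+m_bN_b .$$
So $I$ has orbits $\Omega_1,\dots,\Omega_s$ of length $2^e$, and orbits $O_1,\dots,O_b$ of lengths $m_1,\dots,m_b$.

**Lemma 9.**

* *(a) For $\alpha\in\Omega_j$, the stabilizer $I_\alpha$ is transitive on $\Omega_j\setminus\{\alpha\}$ and on every other orbit of $I$.*
* *(b) $W$ induces on $\Omega_j$ a regular elementary abelian group, whose nonidentity elements are conjugate under $I$. For every $\beta\notin\Omega_j$, the stabilizer $W_\beta$ maps onto this group.*
* *(c) Every number in the list $m_1,\dots,m_b$ occurs at least twice.*
* *(d) If $s=1$ and $J\subseteq\{1,\dots,b\}$, then some subgroup of $G$ has as its orbits $\Omega_1\cup\bigcup_{i\in J}O_i$ and the sets $O_i$ with $i\notin J$.*

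*Proof.* (a) Take a general $y\in B_N$, lying over $\ell$. Then $P=\alpha(y)$ is a smooth point of $C$. Choose an irreducible curve $B\subset Y$ through $y$ that $\alpha$ maps onto $\{P\}\times P^*$.

As $f_P$ is separable, $Y\to\Pi$ is étale over the general point of $P^*$. So the normalization $\widetilde B$ is a Galois cover of $P^*$, whose group is the stabilizer of $B$. This group fixes $\alpha$, the only element of $\Omega$ that is constant on $B$. The other elements of $\Omega$ give the $d-1$ lifts of $\widetilde B\to P^*$ through $f_P$.

The stabilizer of a point of $\widetilde B$ above $y$ therefore lies in $I_\alpha$, and its orbits on $\Omega\setminus\{\alpha\}$ correspond to the points of the fibre $f_P^*(\ell)=\nu^*\ell-P$. Since $2^e\ge2$, there are $s+b$ such points. Each of these $s+b$ orbits lies in one of the $s+b$ sets named in (a), so they are those sets.

(b) By (a), $I$ is 2-transitive on $\Omega_j$, and $I_\beta$ is transitive on $\Omega_j$. As $|\Omega_j|$ is a power of 2, their Sylow subgroups $W$ and $W_\beta$ are transitive on $\Omega_j$. A nontrivial normal 2-subgroup of a 2-transitive group is regular and elementary abelian, and its nonidentity elements are conjugate.

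(c) Frobenius permutes the branches at $N$ and fixes none of them.

(d) Since $s=1$, some line through $N$ cuts out $2^eN_i+\sum_jm_jN_j$. Take $y_i\in B_N$ above it. By Lemma 8, the orbits of $G_{y_i}$ are $\Omega_1\cup O_i$ and the other sets $O_j$. Take the group generated by $I$ and the $G_{y_i}$ with $i\in J$. ∎

Call a point $Q\ne N$ a *cusp* if some branch at $Q$ has multiplicity at least 2. Write $m_R$ for the multiplicity of $C$ at a point $R$. Let $\mu$ be the largest number of fixed points of a nonidentity element of $G$.

**Lemma 10.** *If there is no cusp, then $G$ has no nontrivial quotient of odd order. If $Q$ is a cusp, then $m_N\le d-m_Q\le\mu$.*

*Proof.* A branch of multiplicity one at a point $R\ne N$ has tangent $RN$. So if there is no cusp, $Y\to\Pi$ is étale over $\Pi\setminus N^*\cong\mathbb A^2_k$. The fundamental group of $\mathbb A^2_k$ has no nontrivial quotient of odd order.

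Let $Q$ be a cusp. Projection from $Q$ is separable. By Lemma 8, $I_Q$ has one orbit for each branch at $Q$, of length equal to its multiplicity, and $d-m_Q$ further fixed points. So $I_Q\neq1$ and $d-m_Q\le\mu$. Bézout's theorem for the line $NQ$ gives $m_N+m_Q\le d$. ∎

In the coordinate calculations below we take $N=(1:0:0)$ and write affine points as $(x:y:1)$. Then $y=z^{2^e}$, where $z:X\to\mathbb P^1$ is separable of degree $s$.

## 5. The affine case

Here $d=2^a\ge4$ and $\mu\le\sqrt d$. If $d\le8$, then $G\ne A$ forces $G=\mathrm{AGL}_1(d)$, so $\mu=1$. Thus $\mu<d/2$ always, and $\mu\ge2$ implies $d\ge16$.

**There is a cusp.** Suppose not. Then the point stabilizer $G_0\le\mathrm{\Gamma L}_1(d)$, being a quotient of $G$, has no nontrivial quotient of odd order. Let $L$ be the fixed field of its image in $\mathrm{Aut}(\mathbb F_d)$. The map
$$(t\mapsto ct^\sigma)\longmapsto \mathrm{Norm}_{\mathbb F_d/L}(c)$$
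is a homomorphism $G_0\to L^*$. It is onto because $G_0$ is transitive on $\mathbb F_d^*$. So $L=\mathbb F_2$. Hence $G_0$ maps onto the cyclic group $\mathrm{Aut}(\mathbb F_d)$, and $a$ is a power of 2. Now $d-1$ divides $|G_0|=a\,|G_0\cap\mathbb F_d^*|$, so $\mathbb F_d^*\le G_0$. Thus $G=\mathrm{A\Gamma L}_1(d)=A$, a contradiction.

Let $Q$ be a cusp. By Lemma 10,
$$s2^e=d-m_N\ge d-\mu>d/2>\mu.\tag{3}$$

**We have $s=1$.** Suppose $s\ge2$. Every 2-subgroup of a point stabilizer is cyclic, so Lemma 9(b) gives $e=1$. By (3), $I$ acts faithfully on the union of the pairs $\Omega_j$. So $I$ is an elementary abelian 2-group. The stabilizer of a point of $\Omega_j$ is cyclic of index two, so $|I|\le4$.

By Lemma 9(a), different pairs $\Omega_j$ have different point stabilizers. Hence $|I|=4$, $s\le3$ and $\mu\ge2$. Then $d\ge16$, while (3) gives $d-\sqrt d\le6$. This is impossible.

**The curve.** Now (3) gives $2^e=d$. So $N\notin C$, and the line $NQ$ meets $X$ in a single point. Thus $Q$ has one branch, and $I_Q$ has one orbit of length $m_Q$ and $d-m_Q$ fixed points.

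If $I_Q$ fixed two points, we would have $d\ge16$ and $d-\sqrt d\le m_Q\le|I_Q|\le a$, which is false. So $m_Q=d-1$. There is only one point of this multiplicity, so $Q$ is rational.

Put $Q=(0:1:0)$. Then $x$ and $z$ both have degree one, and they have the same pole. So $y=cx^d+c'$ with $c,c'\in\mathbb F_q$, and we may normalize to $y=x^{2^a}$. The line $y=x$ contains $2^{\gcd(a,m)}$ points of the oval, so $\gcd(a,m)=1$. This is case 1 of Theorem 1.

## 6. The projective case: reduction to degrees 6 and 10

Identify $\Omega$ with $\mathbb P^1(\mathbb F_r)$, and put $h=|G:\mathrm{PSL}_2(r)|$. Then $r$ is an $h$-th power. A nonidentity element of $\mathrm{PSL}_2(r)$ fixes at most two points, and $\mu\le\sqrt r+1$. The 2-subgroups of $\mathrm{PSL}_2(r)$ are cyclic or dihedral.

The subgroups of $\mathrm{PSL}_2(5)\cong A_5$ have only the following orbit partitions on six points:
$$(1^6),\quad(2,2,1,1),\quad(2,2,2),\quad(3,3),\quad(5,1),\quad(6).\tag{4}$$

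**Proposition 11.** *One of the following holds.*

* *(A) $G=\mathrm{PSL}_2(5)$, $d=6$, $e=1$, $s=3$, and $N\notin C$.*
* *(B) $r=9$, $d=10$, $e=s=1$, there is no cusp, and $N$ has two branches, both of multiplicity 4.*

*Proof.* **Step 1: $e=1$.** Suppose $e\ge2$. Let $\overline W$ be the group that $W$ induces on $\Omega_1$, and let $W'=W\cap\mathrm{PSL}_2(r)$. Since $G/\mathrm{PSL}_2(r)$ is cyclic, $W'$ contains $[W,I]$. So $W'$ maps onto $\overline W$, by Lemma 9(b).

The group $I$ permutes the $2^e-1$ nonidentity elements of $\overline W$ transitively, so $\mathrm{Aut}(W')$ is not a 2-group. Hence $W'$ is a Klein four-group. It acts regularly on $\Omega_1$, and its involutions are conjugate in $I$.

Let $\beta\notin\Omega_1$; such points exist since $d\ge6$. The group $W_\beta$ is not cyclic, so it meets $W'$ nontrivially. Thus $\Omega\setminus\Omega_1$ consists of the fixed points of the three involutions of $W'$. Each involution fixes two points. These are interchanged by $W'$, because point stabilizers in $\mathrm{PSL}_2(r)$ have cyclic Sylow 2-subgroups. So $\Omega\setminus\Omega_1$ is a single $I$-orbit of length 6. This contradicts Lemma 9(c).

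**Step 2: a covering inequality.** We may take $\Omega_1=\{0,\infty\}$. Call the elements of $I$ that interchange $0$ and $\infty$ *swaps*. A swap has the form $t\mapsto c/t^\sigma$, where $\sigma$ is a field automorphism and $-c$ is a square.

By Lemma 9(b), every $t\in\mathbb F_r^*$ is fixed by a swap. For that swap $c=t\,t^\sigma$ is a square. So $r\equiv1\pmod4$, and $I$ preserves the set of nonzero squares.

Let $T$ be the group of maps $t\mapsto ct$ in $I$. For each $\sigma$ there are at most $|T|$ swaps. Counting their fixed points gives
$$r-1\le|T|\bigl(2+(h-1)(\sqrt r+1)\bigr).\tag{5}$$

**Step 3: if $s\ge2$, then $r\in\{5,9\}$.** The group $T$ acts freely on $\Omega_2$, so $|T|\le2$. If $h=1$, then (5) gives $r=5$. If $h\ge2$, dividing (5) by $\sqrt r+1\ge4$ gives $\sqrt r\le2h$. So $3^h\le r\le4h^2$, which leaves $r=9$ and $r=27$. Step 2 excludes $27$.

**Step 4: if $s=1$, then $r=9$ and there is no cusp.** Here $m_N=r-1>\mu$. By Lemma 10 there is no cusp, and so $h$ is a power of 2.

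Apply Lemma 9(d) to the orbits $O_i$ that consist of squares. We get a subgroup $M$ with an orbit of length $(r+3)/2$. This number divides $|G|=hr(r^2-1)/2$. Since $\gcd(r+3,r^2-1)$ divides 8, the odd part of $r+3$ divides $r$. So it is 1 or 3.

If it is 3, then $r=3^f$ and $3^{f-1}+1$ is a power of 2. That number is never divisible by 8, so $r=9$.

If it is 1, then $r\equiv5\pmod 8$. So $r$ is not a square, and $h=1$. By (5), $|T|=(r-1)/2$, so $I$ is dihedral of order $r-1$. Its Sylow 2-subgroup is normal, so $r-1$ is a power of 2, and $r=5$. But then $M$ has an orbit of length 4, contrary to (4).

**Step 5: $r=5$ gives (A).** Here $s\ge2$, and (5) gives $|T|=2$. So $I$ is a four-group, with three orbits of length 2. Lemma 9(c) excludes $s=2$. Hence $s=3$ and $b=0$.

**Step 6: $r=9$ gives (B).** The stabilizer of $\{0,\infty\}$ in $\mathrm{P\Sigma L}_2(9)$ has order 16, so $I$ is a 2-group. By Step 2 its orbits have length at most 4. If one has length 4, then Lemma 9(c) gives a second one. Then $s=1$ and (B) holds.

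Suppose that all orbits have length at most 2. Burnside's lemma and $\mu\le4$ give $5|I|\le10+4(|I|-1)$, so $|I|\le4$. The swaps together fix eight points. So $|I|=4$, and the two swaps have disjoint fixed sets of size four. In particular all five orbits have length 2.

If $s\ge2$, the stabilizer of a point of $\Omega_2$ is generated by a swap. By Lemma 9(a) that swap fixes only two points, which is false. So $s=1$, and the group $M$ of Step 4 has orbits of lengths $6,2,2$. An element of order 3 in $M$ then fixes at least four points. But elements of order 3 in $\mathrm{P\Sigma L}_2(9)$ fix exactly one point. ∎

## 7. The curves of degree 6 and 10

We use the following consequence of $dy=0$. Let $P$ be a branch of multiplicity one that is not centred at $N$. If $P$ is affine, then $dx$ is regular and nonzero at $P$. If $P$ lies at infinity, the same holds for $d(x/y)=dx/y$. In both cases
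$$\operatorname{ord}_P(dx)=\min(0,\operatorname{ord}_Py).\tag{6}$$

### 7.1. Case (A): Segre, Payne and Adelaide

Here $y=z^2$ and $\deg z=3$. A fibre of $z$ of type $(2,1)$ would give a line with multiplicities $(4,2)$, contrary to Lemma 8 and (4). So every nontrivial inertia group of $z$ is a transitive subgroup of $S_3$ with a normal Sylow 2-subgroup, that is, $A_3$. These groups generate the geometric monodromy group of $z$. Hence $z$ is a cyclic cover over $k$.

If there were no cusp, (6) would give $2g-2=-6$. So there is a cusp $Q$, and $m_Q\ge4$ by Lemma 10. By Bézout's theorem the cusp is unique, hence rational. Put $Q=(0:1:0)$. The line at infinity cuts out twice the polar divisor of $z$.

*Suppose that $z$ has a triple pole.* Then $Q$ has a single branch, and (4) applied to $I_Q$ gives $m_Q=5$. So $x$ has degree one, and $z$ is a cubic polynomial in $x$ over $\mathbb F_q$. As the cover is cyclic, $z=c(x+c')^3+c''$. We may normalize to $y=x^6$. Projection from $N$ is injective on the oval, so $m$ is odd. This is case 2.

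*Suppose that $z$ has three simple poles $P_0,P_1,P_2$.* The branches at $Q$ are among these, and have multiplicity at most 2. The group $I_Q$ is nontrivial and has a fixed point, so its orbit partition is $(2,2,1,1)$. Thus exactly two of the poles, say $P_1$ and $P_2$, are branches of multiplicity 2 at $Q$. Every other point of $X$ is a branch of multiplicity one, and $P_0$ is rational.

The function $x$ is regular at $P_1$. The line $x=x(P_1)$ has multiplicity at least 3 at $P_1$, and at least 2 at $P_2$. By Lemma 8 and (4), it cuts out $3P_1+3P_2$. This line is rational, so we may take it to be $x=0$. Then
$$\operatorname{div}(x)=P_1+P_2-2P_0 .$$
In particular $dx$ is regular and nonzero at $P_1$ and $P_2$. By (6), $\operatorname{div}(dx)=-2P_0$, so $g=0$.

Choose a coordinate $t$ on $X$ over $k$ such that $z$ ramifies at $t=0,\infty$ and $t(P_0)=1$. Then $z$ is an affine function of $1/(t^3+1)$, and $x$ is a constant multiple of $(t^2+t+1)/(t+1)^2$. Multiply $1,x,y$ by $t^6+1$. The linear system cut out by lines is then spanned by $1$, $t^6$ and $(t^2+t+1)^3$, or equivalently by
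$$1,\qquad t^6,\qquad t+t^3+t^5 .$$
Frobenius fixes $P_0$ and permutes the points $t=0,\infty$.

If it fixes both, then $t$ is defined over $\mathbb F_q$, and we get the curve in case 3. Injectivity of $t^6$ on $\mathbb F_q$ forces $m$ to be odd.

Otherwise Frobenius acts by $t\mapsto t^{-q}$, so $X(\mathbb F_q)=U$. Dividing the basis by $t^3$ gives the parametrization in case 4, which is defined over $\mathbb F_q$ in the stated model. Injectivity of $t^6$ on $U$ forces $m$ to be even.

### 7.2. Case (B): Subiaco

Since $s=1$, we have $X\cong\mathbb P^1$. The two branches at $N$ are conjugate. Choose a coordinate $u$ that puts them at $0$ and $\infty$, with $X(\mathbb F_q)=U$. The lines through $N$ cut out the divisors $4(0)+4(\infty)+2P$. So in the second model of PG(2,q) the curve is $(\psi(u):u:u^{-1})$, where
$$\psi=\sum_{i=-5}^5c_iu^i,\qquad c_{-i}=c_i^q,\qquad c_5\neq0 .$$

Now $x=u\psi$ and $y=u^2$. As there is no cusp, $dx/du=\sum_{i\text{ even}}c_iu^i$ has no zero in $k^*$, by (6). So it is a monomial, and by the symmetry of the coefficients it equals $c_0$. After a projectivity over $\mathbb F_q$ we have $c_0=1$ and $c_{\pm1}=0$. With $\gamma_i=\sqrt{c_i}$,
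$$x=u+\eta(u)^2,\qquad \eta=\gamma_5u^3+\gamma_3u^2+\gamma_{-3}u^{-1}+\gamma_{-5}u^{-2}.$$

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $u_1,u_2,u_3$. Put $\delta=\prod_{i<j}(u_i+u_j)=e_1e_2+e_3$. Then
$$\det\bigl(1,u_i^2,x(u_i)\bigr)=\delta+\det\bigl(1,u_i,\eta(u_i)\bigr)^2=\delta+\delta^2\Bigl(\gamma_5e_1+\gamma_3+\frac{\gamma_{-3}}{e_3}+\frac{\gamma_{-5}e_2}{e_3^2}\Bigr)^2 .$$
So distinct nonzero parameters give collinear points exactly when $\Phi=0$, where
$$\Phi=e_3^4+(e_1e_2+e_3)v^2,\qquad v=\gamma_5e_3^2e_1+\gamma_{-5}e_2+\kappa,\qquad \kappa=\gamma_3e_3^2+\gamma_{-3}e_3 .$$

The group $G$ has two orbits on ordered triples. Each is stable under reordering, because $-1$ is a square in $\mathbb F_9$. The two corresponding surfaces therefore have distinct images in $(e_1,e_2,e_3)$-space, and $\Phi$ is reducible in $k[e_1,e_2,e_3]$. The coefficient of $e_1e_2^3$ in $\Phi$ is a nonzero constant, so $\Phi$ has no nonconstant factor in $k[e_3]$. Hence it is reducible over $L=k(e_3)$.

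Put $\xi=\gamma_5e_3^2e_1$ and $\lambda=\gamma_5\gamma_{-5}e_3^2$. Then $L[e_1,e_2]=L[\xi,v]$, and
$$\lambda\Phi=v^2\bigl(\xi^2+(v+\kappa)\xi+\lambda e_3\bigr)+\lambda e_3^4 .$$
This quadratic in $\xi$ is primitive over $L[v]$, so it has a root $\xi=(v+\kappa)\theta$ with $\theta\in L(v)$. Thus
$$\theta^2+\theta=\frac{\lambda e_3v^2+\lambda e_3^4}{v^2(v+\kappa)^2}.$$

Suppose $\kappa\ne0$. The right side is a function of $v^2$ with a double pole at $v=0$. So $\theta$ has a simple pole there, and the left side has a nonzero term in $v^{-1}$. This is a contradiction. Hence $\kappa=0$, which means $c_3=c_{-3}=0$.

Now $\theta^2+\theta=\lambda e_3^4v^{-4}+\lambda e_3v^{-2}$. Write the polar part of $\theta$ at $v=0$ as $\theta_2v^{-2}+\theta_1v^{-1}$. Comparing coefficients gives $\theta_1=0$, $\theta_2=\lambda e_3$ and $\theta_2^2=\lambda e_3^4$. So $\lambda=e_3^2$, that is, $c_5^{q+1}=c_5c_{-5}=1$.

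This is case 5, and Theorem 1 is proved. ∎

## 8. Proof of Theorem 3

By [1, §3], $f_\psi$ is bent if and only if
$$O_\psi=\{(\psi(u):u:u^{-1}):u\in U\}$$
is an oval. Its nucleus is then $(1:0:0)$.

A projectivity fixing this point acts on vectors $(a,b)\in\mathbb F_q\times\mathbb F_{q^2}$ by
$$(a,b)\mapsto(\alpha a+\beta b+\beta^qb^q,\ \Lambda b),$$
where $\alpha\in\mathbb F_q^*$, $\beta\in\mathbb F_{q^2}$, and $\Lambda$ is $\mathbb F_q$-linear and invertible. If it carries $O_\psi$ to $O_{\psi'}$, then $f_{\psi'}(\Lambda b)=f_\psi(\alpha b)+\mathrm{Tr}(\beta b)$. So projectively equivalent ovals give extended-affine equivalent functions.

Let $\psi$ be as in Theorem 3, with $f_\psi$ bent. Consider the map
$$v\mapsto\Bigl(\sum_ic_iv^i:v^j:v^{-j}\Bigr).$$
It is defined over $\mathbb F_q$ on the form of $\mathbb P^1$ whose set of rational points is $U$. Its image $C$ has genus 0 and degree at most $2D\le\frac12q^{1/4}$, so Theorem 1 applies.

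The map factors through the normalization $X$, so $O_\psi\subseteq\nu(X(\mathbb F_q))$. Both sets have $q+1$ points. They are therefore equal, and $N=(1:0:0)$.

Projection from $N$ pulls back to $v^{2j}$. Its separable part is thus branched at most over two conjugate, non-rational lines. In cases 2 and 3 of Theorem 1 it is branched over two rational lines, so those cases do not occur. Cases 4 and 5 give (ii) and (iii).

In case 1 we have $2^a\le2D$ and $\gcd(a,m)=1$. The function (i) with this $a$ is bent: it is the quadratic bent function for $a=1$, and [11] covers $a>1$. It satisfies the hypothesis of Theorem 3 with $j=2^{a-1}$. Its parametrization is birational, because $y=v^{2^a}$ and $x$ is not a square in $k(v)$. So its curve has degree $2^a$, and by Theorem 1 it falls under case 1 with the same $a$. Its oval is therefore projectively equivalent to $O_\psi$. ∎
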